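\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\mthree}{{\mathbb M}^{3{\times}3}}
\newcommand{\mskw}{{\mathbb M}^{3{\times}3}_{skw}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of the convergence of equilibria of beams]
{A short proof of the convergence of equilibria of thin elastic beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mora and M\"uller: equilibria of a
three-dimensional nonlinearly elastic beam of thickness $h$, with energy per
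unit cross-section of order $h^2$, subconverge to equilibria of the
bending-torsion model for inextensible rods. The proof is built on a single
function, the rescaled position of a deformed point relative to the centre of
mass of its cross-section. Used as a test function, it gives the balance of
moments exactly for every $h$. A $W^{1,2}$ bound on it gives the compactness,
the boundary condition, and the form of the limit strain. No product of two
merely weakly convergent sequences arises, and there is no need for compensated
compactness, truncation, or smooth approximating rotations. The only
non-elementary tool is the rigidity estimate of Friesecke, James, and M\"uller.
\end{abstract}

\maketitle

\section{Introduction and main result}

In this paper we give a new proof of the theorem of Mora and M\"uller
\cite{MM08} on the convergence of equilibria of three-dimensional thin beams.
The planar version of the theorem is due to Mora, M\"uller, and Schultz
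\cite{MMS07}.

Let $S\subset\R^2$ be a bounded connected open set with Lipschitz boundary,
normalized so that it has unit area and
\begin{equation}\label{section}
\int_S x_2\,dx_2dx_3=\int_S x_3\,dx_2dx_3=\int_S x_2x_3\,dx_2dx_3=0.
\end{equation}
A deformation $v$ of the beam $(0,L){\times}hS$ is described on the fixed
domain $\Omega:=(0,L){\times}S$ by $y(x):=v(x_1,hx_2,hx_3)$. We write
$$
\nabla_h y:=(\partial_1y\,|\,\tfrac1h\partial_2y\,|\,\tfrac1h\partial_3y),
\qquad p:=x_2e_2+x_3e_3,
$$
where $e_1,e_2,e_3$ is the standard basis of $\R^3$. Under a body force $h^2g$,
with $g\in L^2((0,L);\R^3)$, the total energy per unit cross-section is
$$
J^h(y):=\int_\Omega\big(W(\nabla_hy)-h^2g(x_1)\cdot y\big)\,dx .
$$
On the density $W:\mthree\to[0,+\infty]$ we make the usual hypotheses:
\begin{itemize}
\item[(h1)] $W(RF)=W(F)$ for all $R\in SO(3)$ and $F\in\mthree$;
\item[(h2)] $W$ vanishes on $SO(3)$;
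\item[(h3)] $W\geq c\,\dist^2(\,\cdot\,,SO(3))$ for some $c>0$;
\item[(h4)] $W$ is $C^2$ near $SO(3)$.
\end{itemize}
Since $W$ is minimal at the identity, $DW(Id)=0$, and the linear map
$\LL:=D^2W(Id)$ on $\mthree$ is symmetric and positive semidefinite. We set
$Q_3(F):=\LL F:F$.

The $\Gamma$-limit of $J^h/h^2$ was found by Mora and M\"uller \cite{MM03} and
by Pantz \cite{Pa02}. It is finite on the class $\mathcal A$ of all triples
$(y,d_2,d_3)$, with $y\in W^{2,2}((0,L);\R^3)$ and
$d_2,d_3\in W^{1,2}((0,L);\R^3)$, such that $R:=(y'|d_2|d_3)$ takes values in
$SO(3)$. There it equals
$$
J_2(y,d_2,d_3):=\frac12\int_0^LQ_1(R^TR')\,dx_1-\int_0^Lg\cdot y\,dx_1,
$$
where, for $A$ in the space $\mskw$ of skew-symmetric matrices,
\begin{equation}\label{Q1}
Q_1(A):=\min_{\alpha\in W^{1,2}(S;\R^3)}
\int_SQ_3(Ap\,|\,\partial_2\alpha\,|\,\partial_3\alpha)\,dx_2dx_3 .
\end{equation}
This convergence describes the behaviour of minimizers, but says nothing about
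other equilibria.

We clamp the beam at $x_1=0$ and leave the rest of its boundary free. Thus
$y\in W^{1,2}(\Omega;\R^3)$ is a \emph{stationary point of $J^h$} if $y=hp$ on
$\{x_1=0\}$ and
\begin{equation}\label{EL0}
\int_\Omega DW(\nabla_hy):\nabla_h\psi\,dx=h^2\int_\Omega g\cdot\psi\,dx
\end{equation}
for all $\psi\in W^{1,2}(\Omega;\R^3)$ vanishing on $\{x_1=0\}$. For the rod
the clamping conditions are $y(0)=0$, $d_2(0)=e_2$, $d_3(0)=e_3$. The triples
in $\mathcal A$ which satisfy them correspond, through $d_k=Re_k$ and
$y(x_1)=\int_0^{x_1}Re_1\,ds$, to the elements of
$$
\mathcal R:=\{R\in W^{1,2}((0,L);\mthree):\ R\in SO(3)\text{ on }[0,L],\
R(0)=Id\},
$$
and we write $J_2(R)$ accordingly. As in \cite{MM08}, such a triple is a
\emph{stationary point of $J_2$} if $\frac{d}{d\eps}J_2(R_\eps)|_{\eps=0}=0$
for every curve $(R_\eps)_{\eps\in[0,1]}$ in $\mathcal R$ which starts at $R$
and is differentiable in $W^{1,2}$ at $\eps=0$. No condition is imposed at
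$x_1=L$.

The following is \cite[Theorem~1.1]{MM08}. Here and below $h$ runs through a
sequence tending to zero, and $C$ denotes constants independent of $h$.

\begin{theorem}\label{main}
Let $W$ satisfy (h1)--(h4) and be differentiable, with $DW$ globally Lipschitz,
and let $g\in L^2((0,L);\R^3)$. Suppose that $y^{(h)}$ are stationary points of
$J^h$ with
\begin{equation}\label{energy}
\int_\Omega W(\nabla_hy^{(h)})\,dx\leq Ch^2 .
\end{equation}
Then there is a stationary point $(\bar y,\bar d_2,\bar d_3)\in\mathcal A$ of
$J_2$, with $\bar y(0)=0$ and $\bar d_k(0)=e_k$, such that along a subsequence
\begin{align}
y^{(h)}&\to\bar y &&\text{strongly in }W^{1,2}(\Omega;\R^3),\label{conv1}\\
\tfrac1h\partial_ky^{(h)}&\to\bar d_k
&&\text{strongly in }L^2(\Omega;\R^3),\quad k=2,3.\label{conv2}
\end{align}
\end{theorem}

\begin{remark}
The Lipschitz condition enters our proof only through the bound
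\begin{equation}\label{growth}
|DW(F)|\leq C|F-Id|\qquad\text{for all }F\in\mthree .
\end{equation}
By (h4) it may therefore be weakened to $|DW(F)|\leq C(1+|F|)$, which is the
growth condition of \cite{Paw}.
\end{remark}

In \cite{MM08} the gradients $\nabla_hy^{(h)}$ are approximated by smooth
rotations $R^{(h)}(x_1)$, and \eqref{EL0} is tested with functions of the form
$\phi(x_1)x_kR^{(h)}e_j$. The resulting equations contain products of the
stress with $(R^{(h)})'$ and with the strain. A priori all these factors
converge only weakly, and the products are handled by compensated compactness
and by a Lipschitz truncation in thin domains.

The closest later work that we know of is by Pawelczyk \cite{Paw}, who extended
the theorem to inhomogeneous rods. He found cancellations which simplify parts
of this argument, and his result covers oscillating materials, for which strong
convergence of the stress cannot be expected. His proof keeps the framework of
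\cite{MM08}: it quotes the smooth approximation
\cite[Proposition~4.1]{MM08}, with its estimates on the derivatives and on the
boundary value of $R^{(h)}$, and follows that paper in the decomposition of
$y^{(h)}$ and in the study of the stress.

We do without this framework. Let $\av{u}(x_1):=\int_Su(x)\,dx_2dx_3$ denote the
mean over the cross-section, and consider the \emph{lever arm}
\begin{equation}\label{arm}
r^{(h)}:=\tfrac1h\big(y^{(h)}-\av{y^{(h)}}\big).
\end{equation}
The proof rests on two observations. First, we can test \eqref{EL0} with
$\Phi(x_1)r^{(h)}$, where $\Phi$ is skew-symmetric. This rotates each deformed
cross-section about its centre of mass. By frame indifference the outcome is
the rod equation itself, with no error term, and in it the stress is multiplied
only by $\Phi'r^{(h)}$ (see Step~1). The products mentioned above never appear,
so they need neither to be estimated nor to be cancelled. Second, $r^{(h)}$ is
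bounded in $W^{1,2}(\Omega;\R^3)$. Hence it converges strongly in $L^2$, which
is enough to pass to the limit. The same bound yields the compactness of
$\nabla_hy^{(h)}$, the regularity and the boundary value of its limit, and the
first column of the limit strain (see Steps~2 and~3). For this reason piecewise
constant rotations suffice, and we never smooth them or estimate their jumps.

Several ingredients are not new. That the resultant forces and moments of a
three-dimensional beam obey the balance laws of rod theory exactly is classical
in mechanics (see Antman \cite{Ant}); Step~1 is a weak form of this fact. Test
functions depending on the deformation were used by Davoli and Mora \cite{DM12}
for rods with smaller energies. The splitting of a deformation into its mean, a
rotation of the cross-section, and a warping appears in Blanchard and Griso
\cite{BG09}. Step~3 is a variant of the identification of the strain in
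\cite{FJM02,MM03}, and Step~4 follows \cite[Section~3, Steps~3 and~5]{MM08}.
Apart from standard facts on Sobolev spaces, the only result we use without
proof is the rigidity estimate of \cite{FJM02}, stated as Theorem~\ref{FJM}
below, on which the earlier proofs also rely.

\section{Preliminary results}

In this section we compute the first variation of $J_2$. Let
$$
f(x_1):=\int_{x_1}^Lg(s)\,ds .
$$
Integrating by parts, we have
\begin{equation}\label{parts}
\int_0^Lg\cdot\varphi\,dx_1=\int_0^Lf\cdot\varphi'\,dx_1
\quad\text{for all }\varphi\in W^{1,2}((0,L);\R^3)\text{ with }\varphi(0)=0.
\end{equation}

We call $E\in L^2(S;\mthree)$ an \emph{equilibrium stress} for $A\in\mskw$ if
$E=\LL(Ap\,|\,\partial_2\alpha\,|\,\partial_3\alpha)$ for some
$\alpha\in W^{1,2}(S;\R^3)$ and
\begin{equation}\label{cell}
\int_S(Ee_2\cdot\partial_2\beta+Ee_3\cdot\partial_3\beta)\,dx_2dx_3=0
\quad\text{for all }\beta\in W^{1,2}(S;\R^3).
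\end{equation}

\begin{lemma}\label{lm:Q}
If $E$ is an equilibrium stress for $A$, then for every $B\in\mskw$
$$
Q_1(A+B)=Q_1(A)+2\int_SEe_1\cdot Bp\,dx_2dx_3+Q_1(B).
$$
\end{lemma}

\begin{proof}
Let $\alpha$ be as in the definition and let
$q:=\int_SQ_3(Ap\,|\,\partial_2\alpha\,|\,\partial_3\alpha)\,dx_2dx_3$. For
$\beta\in W^{1,2}(S;\R^3)$ we expand the square and use \eqref{cell} to get
\begin{multline*}
\int_SQ_3\big((A+B)p\,|\,\partial_2(\alpha+\beta)\,|\,
\partial_3(\alpha+\beta)\big)\,dx_2dx_3\\
=q+2\int_SEe_1\cdot Bp\,dx_2dx_3
+\int_SQ_3(Bp\,|\,\partial_2\beta\,|\,\partial_3\beta)\,dx_2dx_3 .
\end{multline*}
Minimizing over $\beta$ gives the claim with $q$ in place of $Q_1(A)$. Since
$Q_1(0)=0$, the choice $B=0$ shows that $q=Q_1(A)$.
\end{proof}

\begin{lemma}\label{lm:J}
Let $R\in\mathcal R$ and $E\in L^2(\Omega;\mthree)$. Suppose that
$E(x_1,\cdot)$ is an equilibrium stress for $(R^TR')(x_1)$ for a.e.\ $x_1$, and
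that
\begin{equation}\label{rod}
\int_\Omega REe_1\cdot\Phi'Rp\,dx=\int_0^Lf\cdot\Phi Re_1\,dx_1
\end{equation}
for all $\Phi\in C^1([0,L];\mskw)$ with $\Phi(0)=0$. Then $R$ is a stationary
point of $J_2$.
\end{lemma}

\begin{proof}
Let $(R_\eps)$ be a curve as in the definition of stationarity, and write its
derivative at $\eps=0$ as $\Phi R$. Differentiating $R_\eps R_\eps^T=Id$ and
$R_\eps(0)=Id$, we see that $\Phi\in W^{1,2}((0,L);\mskw)$ and $\Phi(0)=0$. By
density, \eqref{rod} holds for this $\Phi$. Put
$B_\eps:=R_\eps^TR_\eps'-R^TR'$. As $W^{1,2}(0,L)$ embeds in $L^\infty(0,L)$,
$$
\tfrac1\eps B_\eps\to(\Phi R)^TR'+R^T(\Phi R)'=R^T\Phi'R
\quad\text{strongly in }L^2 .
$$
Lemma~\ref{lm:Q}, the bound $0\leq Q_1(B)\leq C|B|^2$, and \eqref{parts} give
$$
J_2(R_\eps)-J_2(R)=\int_\Omega Ee_1\cdot B_\eps p\,dx
-\int_0^Lf\cdot(R_\eps-R)e_1\,dx_1+O(\eps^2).
$$
Hence $\frac{d}{d\eps}J_2(R_\eps)|_{\eps=0}$ is the difference of the two sides
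of \eqref{rod}, which is zero.
\end{proof}

\begin{remark}
Writing $\Phi v=\varphi\times v$, one recognizes in \eqref{rod} the weak form
of Kirchhoff's equation
$$
m'+Re_1\times f=0,\qquad m(L)=0,
$$
for the moment $m:=R\av{p\times Ee_1}$. Its components in the frame $R$ form
the system of \cite[Lemma~2.3]{MM08}.
\end{remark}

\section{Proof of Theorem~\ref{main}}

Let $r^{(h)}$ be given by \eqref{arm} and let
$P^{(h)}:=\frac1hDW(\nabla_hy^{(h)})$, which belongs to $L^2(\Omega;\mthree)$
by \eqref{growth}. Equation \eqref{EL0} reads
\begin{equation}\label{EL}
\int_\Omega P^{(h)}:\nabla_h\psi\,dx=h\int_\Omega g\cdot\psi\,dx
\end{equation}
for all $\psi\in W^{1,2}(\Omega;\R^3)$ vanishing on $\{x_1=0\}$. The index $k$
always takes the values $2$ and $3$.
\bigskip

\noindent
{\em Step 1. Exact balance of forces and moments.}
\smallskip

\noindent
We first take $\psi=\varphi(x_1)$ in \eqref{EL}, with $\varphi$ as in
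\eqref{parts}. Since $\varphi'$ is an arbitrary element of $L^2((0,L);\R^3)$,
we obtain the balance of forces
\begin{equation}\label{force}
\av{P^{(h)}}e_1=hf\quad\text{a.e.\ in }(0,L).
\end{equation}

Next we take $\psi=\Phi r^{(h)}$, where $\Phi\in C^1([0,L];\mskw)$ and
$\Phi(0)=0$. The right-hand side of \eqref{EL} vanishes, because
$\av{r^{(h)}}=0$ while $g$ and $\Phi$ depend only on $x_1$. On the left-hand
side we have
$$
\nabla_h\psi=(\Phi'r^{(h)})\otimes e_1+\tfrac1h\Phi\nabla_hy^{(h)}
-\tfrac1h\big(\Phi\av{\partial_1y^{(h)}}\big)\otimes e_1 .
$$
The second term does not contribute, since by (h1)
$$
DW(F):BF=\tfrac{d}{dt}W(e^{tB}F)\big|_{t=0}=0
\quad\text{for all }F\in\mthree,\ B\in\mskw .
$$
The third term depends only on $x_1$, so its contribution is determined by
\eqref{force}. We arrive at the balance of moments
\begin{equation}\label{moment}
\int_\Omega P^{(h)}e_1\cdot\Phi'r^{(h)}\,dx
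=\int_0^Lf\cdot\Phi\av{\partial_1y^{(h)}}\,dx_1 .
\end{equation}
\medskip

\noindent
{\em Step 2. Compactness.}
\smallskip

\noindent
By (h3), \eqref{energy}, and Proposition~\ref{rotation} there are piecewise
constant maps $R^{(h)}:(0,L)\to SO(3)$ such that
\begin{equation}\label{decomp}
\nabla_hy^{(h)}=R^{(h)}(Id+hG^{(h)}),\qquad\|G^{(h)}\|_{L^2(\Omega)}\leq C .
\end{equation}
Consequently
\begin{equation}\label{dr}
\partial_1r^{(h)}=R^{(h)}\big(G^{(h)}-\av{G^{(h)}}\big)e_1,\qquad
\partial_kr^{(h)}=R^{(h)}(e_k+hG^{(h)}e_k).
\end{equation}
Define $\alpha^{(h)}$ by
\begin{equation}\label{warp}
r^{(h)}=R^{(h)}(p+h\alpha^{(h)}).
\end{equation}
Then $\av{\alpha^{(h)}}=0$ by \eqref{section}, and
$\partial_k\alpha^{(h)}=G^{(h)}e_k$ by \eqref{dr}. The Poincar\'e inequality on
$S$ shows that $\alpha^{(h)}$ is bounded in $X:=L^2((0,L);W^{1,2}(S;\R^3))$. By
\eqref{dr} and \eqref{warp}, $r^{(h)}$ is bounded in $W^{1,2}(\Omega;\R^3)$. We
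pass to a subsequence along which
$$
G^{(h)}\wto G\ \text{ in }L^2,\qquad
\alpha^{(h)}\wto\alpha\ \text{ in }X,\qquad
r^{(h)}\wto r\ \text{ in }W^{1,2}.
$$

By Rellich's theorem $r^{(h)}\to r$ strongly in $L^2$, and then \eqref{warp}
gives $R^{(h)}p\to r$ strongly in $L^2$. Multiplying by $x_k$, integrating over
$S$, and using \eqref{section}, we find that
$$
R^{(h)}e_k\to\bar d_k:=\av{x_kr}/\av{x_k^2}
\quad\text{strongly in }L^2((0,L);\R^3).
$$
Here $\bar d_k\in W^{1,2}((0,L);\R^3)$, because $r\in W^{1,2}(\Omega;\R^3)$.
The first column of a rotation is the vector product of the other two, which
are unit vectors. Therefore
\begin{equation}\label{strong}
R^{(h)}\to R:=(\bar d_2\times\bar d_3\,|\,\bar d_2\,|\,\bar d_3)
\quad\text{and}\quad r^{(h)}\to r=Rp\quad\text{strongly in }L^2,
\end{equation}
and $R$ is a $W^{1,2}$ map with values in $SO(3)$. On $\{x_1=0\}$ we have
$y^{(h)}=hp$, hence $r^{(h)}=p$. The trace operator is weakly continuous, so
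$R(0)p=p$ on $S$. Thus $\bar d_k(0)=e_k$ and $R\in\mathcal R$.

Let $\bar y(x_1):=\int_0^{x_1}Re_1\,ds$, so that
$(\bar y,\bar d_2,\bar d_3)\in\mathcal A$. By \eqref{decomp} and
\eqref{strong}, $\nabla_hy^{(h)}\to R$ strongly in $L^2$, which proves
\eqref{conv2}. It also shows that the gradient of $y^{(h)}-\bar y-hp$ tends to
zero in $L^2$. As this function vanishes on $\{x_1=0\}$, the Poincar\'e
inequality gives \eqref{conv1}.
\bigskip

\noindent
{\em Step 3. The limit strain.}
\smallskip

\noindent
The $R^{(h)}$ are uniformly bounded and converge to $R$ in measure, so
$(R^{(h)})^Tv\to R^Tv$ strongly in $L^2$ for each $v\in L^2(\Omega;\R^3)$. It
follows that
\begin{equation}\label{product}
u^{(h)}\wto u\ \text{ in }L^2\quad\text{implies}\quad
R^{(h)}u^{(h)}\wto Ru\ \text{ in }L^2 .
\end{equation}
In the limit, the first identity in \eqref{dr} thus becomes
$R'p=R(G-\av G)e_1$, while $\partial_k\alpha^{(h)}=G^{(h)}e_k$ becomes
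$\partial_k\alpha=Ge_k$. Setting $\tilde\alpha:=\alpha-\av Gp\in X$, we obtain
\begin{equation}\label{strain}
G-\av G=(R^TR'p\,|\,\partial_2\tilde\alpha\,|\,\partial_3\tilde\alpha).
\end{equation}
\medskip

\noindent
{\em Step 4. The limit stress.}
\smallskip

\noindent
By (h1) and \eqref{decomp} we have $P^{(h)}=\frac1hR^{(h)}DW(Id+hG^{(h)})$.
Proposition~\ref{linear} and \eqref{product} then yield
\begin{equation}\label{stress}
P^{(h)}\wto RE\quad\text{weakly in }L^2(\Omega;\mthree),
\qquad\text{where }E:=\LL G .
\end{equation}
We claim that $E(x_1,\cdot)$ is an equilibrium stress for $(R^TR')(x_1)$ for
a.e.\ $x_1$.

Take $\psi=h\phi(x_1)\beta(x_2,x_3)$ in \eqref{EL}, with
$\phi\in C_c^\infty(0,L)$ and $\beta\in W^{1,2}(S;\R^3)$, and let $h\to0$. As
$\phi$ is arbitrary, we get
$$
\int_S(REe_2\cdot\partial_2\beta+REe_3\cdot\partial_3\beta)\,dx_2dx_3=0
\quad\text{for a.e.\ }x_1 .
$$
Since $W^{1,2}(S;\R^3)$ is separable, the exceptional set can be chosen
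independent of $\beta$. Replacing $\beta$ by $R(x_1)\beta$, we see that
$E(x_1,\cdot)$ satisfies \eqref{cell} for a.e.\ $x_1$.

The choices $\beta=x_ke_j$, $j=1,2,3$, in \eqref{cell} give $\av Ee_k=0$, and
the limit of \eqref{force} gives $\av Ee_1=0$. Hence $\LL\av G=\av E=0$, and by
\eqref{strain}
$$
E=\LL(G-\av G)
=\LL(R^TR'p\,|\,\partial_2\tilde\alpha\,|\,\partial_3\tilde\alpha).
$$
This proves the claim.
\bigskip

\noindent
{\em Step 5. Passage to the limit in the balance of moments.}
\smallskip

\noindent
In \eqref{moment} we have $P^{(h)}\wto RE$ weakly in $L^2$ by \eqref{stress},
while $r^{(h)}\to Rp$ and $\av{\partial_1y^{(h)}}\to Re_1$ strongly in $L^2$ by
Step~2. The limit of \eqref{moment} is therefore \eqref{rod}. By Step~4 and
Lemma~\ref{lm:J}, the triple $(\bar y,\bar d_2,\bar d_3)$ is a stationary point
of $J_2$.
\qed

\section{Rigidity and linearization}

It remains to prove the two propositions used in Steps~2 and~4. Both are known,
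and the proofs are included to make the paper self-contained. The first is the
standard local application, as in \cite{FJM02,MM03}, of the following estimate
of Friesecke, James, and M\"uller.

\begin{theorem}[{\cite[Theorem~3.1]{FJM02}}]\label{FJM}
For every bounded Lipschitz domain $U\subset\R^3$ there is a constant $C(U)$
such that each $v\in W^{1,2}(U;\R^3)$ admits a rotation $Q\in SO(3)$ with
$$
\int_U|\nabla v-Q|^2\,d\xi\leq C(U)\int_U\dist^2(\nabla v,SO(3))\,d\xi .
$$
\end{theorem}

\begin{proposition}\label{rotation}
Let $0<h\leq L$ and $y\in W^{1,2}(\Omega;\R^3)$. Then there is a piecewise
constant map $R:(0,L)\to SO(3)$ such that
$$
\int_\Omega|\nabla_hy-R|^2\,dx\leq C\int_\Omega\dist^2(\nabla_hy,SO(3))\,dx,
$$
where $C$ depends only on $S$.
\end{proposition}

\begin{proof}
Let $U:=(0,1){\times}S$. For an interval $I=(a,a+h)\subset(0,L)$, the map
$v(\xi):=\frac1hy(a+h\xi_1,\xi_2,\xi_3)$ on $U$ has gradient
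$(\nabla_hy)(a+h\xi_1,\xi_2,\xi_3)$. So Theorem~\ref{FJM} provides
$Q_I\in SO(3)$ with
$$
\int_{I\times S}|\nabla_hy-Q_I|^2\,dx
\leq C(U)\int_{I\times S}\dist^2(\nabla_hy,SO(3))\,dx .
$$
Let $N$ be the integer part of $L/h$. We put $R:=Q_I$ on each of the intervals
$I=((j-1)h,jh)$, $1\leq j\leq N$, and $R:=Q_{(L-h,L)}$ on the rest of $(0,L)$.
Adding the estimates gives the claim with $C=2C(U)$.
\end{proof}

The second proposition goes back to \cite[Proposition~4.2]{MMS07}.

\begin{proposition}\label{linear}
Let $W$ be as in Theorem~\ref{main}. If $G^{(h)}\wto G$ weakly in
$L^2(\Omega;\mthree)$, then
$$
\tfrac1hDW(Id+hG^{(h)})\wto\LL G\quad\text{weakly in }L^2(\Omega;\mthree).
$$
\end{proposition}

\begin{proof}
For every $\delta>0$ there is a constant $C_\delta$ such that
$$
|DW(Id+F)-\LL F|\leq\delta|F|+C_\delta|F|^2\quad\text{for all }F\in\mthree .
$$
Indeed, by (h4) the left-hand side is at most $\delta|F|$ when $|F|$ is smaller
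than some $\rho_\delta>0$. Otherwise it is at most
$C|F|\leq C|F|^2/\rho_\delta$ by \eqref{growth}. Thus the functions
$\eta^{(h)}:=\frac1hDW(Id+hG^{(h)})-\LL G^{(h)}$ satisfy
$$
\|\eta^{(h)}\|_{L^1}\leq\delta\|G^{(h)}\|_{L^1}+C_\delta h\|G^{(h)}\|_{L^2}^2 .
$$
Letting first $h\to0$ and then $\delta\to0$, we see that $\eta^{(h)}\to0$ in
$L^1$. By \eqref{growth} the $\eta^{(h)}$ are bounded in $L^2$, so
$\eta^{(h)}\wto0$ weakly in $L^2$. Since $\LL G^{(h)}\wto\LL G$, the claim
follows.
\end{proof}

\end{document}
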